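# A short proof that relative K-groups are λ-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck and Turner proved that the relative K-groups of a morphism of quasi-compact schemes are λ-rings, compatibly with the long exact sequence. We give a short proof that assumes no result about operations on K-groups and no classification of representations. It rests on two ideas. Grayson's generators are commutative diagrams of vector bundles, on which exterior powers act vertex by vertex. The λ-ring identities come from the textbook proof of the theorem on symmetric polynomials, with division by $x_1\cdots x_m$ replaced by division by a determinant.

## 1. Introduction

Rings are commutative and need not have a unit. A *pre-λ-ring* is a ring with maps $\lambda^k$ ($k\ge1$) such that $\lambda^1=\mathrm{id}$ and $\lambda_t(x)=1+\sum_k\lambda^k(x)t^k$ takes sums to products. It is a *λ-ring* if $\lambda^k(xy)$ and $\lambda^k\lambda^l(x)$ are given by Grothendieck's universal polynomials [FL, I §1]. We need only two facts about these identities. Each involves at most two elements, and they hold in a polynomial ring over $\mathbb Z$ with $\lambda_t(\mu)=1+\mu t$ for every monomial $\mu$.

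A *λ-map* is a ring homomorphism that commutes with all $\lambda^k$. It suffices to check this on additive generators.

Let $f\colon X\to Y$ be a morphism of schemes and let $F=f^*$ be the pull-back of vector bundles. There is a long exact sequence
$$\cdots\to K_{n+1}(X)\xrightarrow{\ \alpha\ }K_n[F]\xrightarrow{\ \beta\ }K_n(Y)\xrightarrow{\ f^*}K_n(X)\to\cdots .$$

**Theorem.** *Let $n\ge0$.*

**(a)** *Tensor products and exterior powers make $K_n[F]$, $K_n(X)$ and $K_n(Y)$ into λ-rings.*

**(b)** *The maps $\alpha$, $\beta$ and $f^*$ are λ-maps.*

**(c)** *If $n\ge1$, all products in these rings vanish, each $\lambda^k$ is additive, and $\lambda^k[V]=[\Lambda^kV]$ for each of Grayson's generators $V$.*

The operations are those of [HKT] on the absolute groups and those of [KT] on the relative groups.

### Previous work

For quasi-compact schemes, the theorem is due to Köck and Turner [KT, Theorem 5.4], apart from the last formula for $K_n[F]$. The absolute case is due to Harris, Köck and Taelman [HKT]. Köck and Zanchetta [KZ] identified the absolute operations with the classical homotopy-theoretic ones.

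Earlier, Levine [L] constructed λ-ring structures on relative K-theory with supports. He used homotopy theory and the Mayer–Vietoris property, which the K-theory of vector bundles lacks on general schemes. The proof in [KT] is the only one I know in the generality above.

### What is new

We keep the construction of [KT], including its device of passing from a cokernel to a kernel. We also keep the idea of proving identities universally, in polynomial functors [GS, HKT]. The verification is simplified in four ways.

1. **The λ-ring identities.** The composition axiom in [KT] rests on the computation of the Grothendieck ring of integral polynomial functors in [HKT, §8]. That computation uses Green's theory over fields and Serre's method for passing to $\mathbb Z$. We replace it by a direct induction over $\mathbb Z$ (Lemma 1 and Proposition 2). The induction works in several variables, so the separate argument for the product axiom [KT, Proposition 4.1] is not needed.

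2. **The operations.** In [KT], the axiomatic "assemblies of power operations" of [KZ] are carried through each layer of Grayson's construction. Here one statement about diagrams (Proposition 4) treats all the categories and all $n$ together.

3. **The long exact sequence.** Compatibility is proved in [KT] using a sign rule, an expansion of $\lambda^k$ of a difference, and the vanishing of products on $K_1$ [KT, 1.6, 2.4, 3.4, 3.5]. We need none of these, because $\alpha$ and $\beta$ are restrictions of evident λ-maps.

4. **The vanishing of products.** This is imported in [KT] from [HKT, §5]. Here a single truncation argument proves it.

As by-products, quasi-compactness is unnecessary, and we obtain the formula in (c) for the relative groups.

Beyond elementary algebra, we use only the resolution theorem for $K_0$ and the Dold–Kan correspondence. Both are stated where they are needed.

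## 2. The groups

As in [KT], we take Grayson's presentations [G1, G2] as definitions. They give Quillen's groups [G1] and the homotopy groups of the homotopy fibre of $K(Y)\to K(X)$ [T].

In this section, complexes are bounded chain complexes in degrees $\ge0$. A complex in an exact category is *acyclic* if it is spliced from short exact sequences. A *quasi-isomorphism* is a chain map with acyclic cone. A *binary complex* $N$ is a graded object with two differentials, giving a top complex $\top N$ and a bottom complex $\bot N$. Morphisms of binary complexes commute with both differentials.

We use three kinds of exact categories with weak equivalences. In each, exact sequences are defined termwise. Let $Z$ be $X$ or $Y$.

* $\mathcal E_0(Z)$ is the category of vector bundles on $Z$. Inductively, $\mathcal E_{n+1}(Z)$ consists of the binary complexes $N$ in $\mathcal E_n(Z)$ with $\top N$ and $\bot N$ acyclic. Thus an object of $\mathcal E_n(Z)$ is a multicomplex with two differentials in each of the *directions* $1,\dots,n$. The weak equivalences are the isomorphisms.

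* $\mathcal C_n(Z)$ is the category of complexes in $\mathcal E_n(Z)$. We call the new direction $0$. The weak equivalences are the quasi-isomorphisms.

* $\mathcal R_n$ consists of tuples $(M,M',N,u,u')$. Here $M,M'\in\mathcal C_n(Y)$, the object $N$ is a binary complex in $\mathcal E_n(X)$, and $u\colon f^*M\to\top N$ and $u'\colon f^*M'\to\bot N$ are quasi-isomorphisms. A morphism is a triple of maps compatible with $u$ and $u'$. It is a weak equivalence if it is a quasi-isomorphism on $M$ and $M'$ and an isomorphism on $N$.

For any such category $\mathcal D$, write $K_0\mathcal D$ for the Grothendieck group with the added relations $[V]=[W]$ for weak equivalences $V\to W$.

For $1\le i\le n$, let $e_i$ be the functor that replaces the top differential in direction $i$ by the bottom one. On $\mathcal R_n$, let $e_0$ do this to $N$ in direction $0$ and also replace $(M,u)$ by $(M',u')$. The $e_i$ are commuting idempotent exact functors that preserve weak equivalences. Their images are Grayson's *diagonal* objects, and by definition
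$$K_n(Z)=K_0\mathcal E_n(Z)\Big/\sum_{i=1}^n\operatorname{im}e_i,\qquad K_n[F]=K_0\mathcal R_n\Big/\sum_{i=0}^n\operatorname{im}e_i .$$
With $\chi(M)=\sum_j(-1)^j[M_j]\in K_0\mathcal E_n(Y)$, the maps in the long exact sequence are
$$\alpha[N]=[0,0,N,0,0],\qquad \beta[M,M',N,u,u']=\chi(M)-\chi(M').$$

## 3. Polynomial functors

Fix $q\ge1$. For $r,s\in\mathbb N^q$, a *matrix* $a\colon r\to s$ is a tuple $(a_1,\dots,a_q)$ in which $a_i$ is an $s_i\times r_i$ matrix.

A *polynomial functor $H$ of degree $d$* assigns to each $r$ a finitely generated abelian group $H(r)$. To the generic matrix $a\colon r\to s$ it assigns a homogeneous polynomial $H(a)$ of degree $d$ in the entries of $a$, with coefficients in $\operatorname{Hom}(H(r),H(s))$. We require
$$H(1)=1,\qquad H(ba)=H(b)H(a). \tag{1}$$
For example, $\Lambda_i^m\colon r\mapsto\Lambda^m\mathbb Z^{r_i}$ has degree $m$. Functors of degree $0$ are constant, and $H(0)=0$ if $d>0$. Degrees add under tensor product.

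We recall the standard linear description. Let $S_d(r,s)$ be the $\mathbb Z$-dual of the group of integral forms of degree $d$ in the entries of $a\colon r\to s$. Dualising matrix multiplication makes these finitely generated free groups the morphism groups of a category $S_d$. A polynomial functor of degree $d$ is exactly a linear functor from $S_d$ to finitely generated abelian groups. These functors therefore form an abelian category $\mathcal A_d$.

Likewise, an $S_d(r,r)$-module structure on a finitely generated group $E$ is a homogeneous polynomial of degree $d$ in $a\colon r\to r$, with coefficients in $\operatorname{End}E$, that satisfies (1). Such a module extends to the functor
$$\widetilde E=S_d(r,-)\otimes_{S_d(r,r)}E\ \in\mathcal A_d,\qquad \widetilde E(r)=E.$$
Every module map $E\to H(r)$ extends to a morphism $\widetilde E\to H$.

**Lemma 1 (division by the determinant).** *Let $H\in\mathcal A_d$. Suppose that $m=r_i\ge1$ and $H(r')=0$, where $r'$ is obtained from $r$ by lowering $r_i$ by one. If $m>d$, then $H(r)=0$. If $m\le d$, then for $a\colon r\to r$ we have*
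$$H(a)=\det(a_i)\,\rho(a),$$
*where $\rho$ is an $S_{d-m}(r,r)$-module structure on $H(r)$.*

*Proof.* Let $b$ and $c$ be generic matrices of sizes $m\times(m-1)$ and $(m-1)\times m$. Consider the complex
$$0\to\mathbb Z[a_i]\xrightarrow{\ \cdot\det a_i\ }\mathbb Z[a_i]\xrightarrow{\ a_i\mapsto bc\ }\mathbb Z[b,c]. \tag{2}$$
It is exact over every algebraically closed field, because the products $bc$ are the singular matrices and the determinant is irreducible. A map of finitely generated free abelian groups that is injective modulo every prime is split injective. Apply this degree by degree, first to multiplication by $\det a_i$ and then to the map induced on its cokernel. It follows that (2) is exact with coefficients in any abelian group.

After the substitution $a_i=bc$, the matrix $a$ factors through $r'$, so $H(a)$ becomes zero. By (2), $H(a)=\det(a_i)\rho(a)$ with $\rho$ homogeneous of degree $d-m$. If $m>d$, then $\rho=0$, so the identity $H(1)$ of $H(r)$ is zero. Otherwise $\rho$ inherits (1) from $H$, since (2) allows us to cancel determinants. ∎

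Define $0=r^0<r^1<r^2<\cdots$ in $\mathbb N^q$ by raising the coordinates by one in cyclic order. Then $r^{qd}=(d,\dots,d)$, and for $H\in\mathcal A_d$,
$$H(r^{qd})=0\ \Longrightarrow\ H=0. \tag{3}$$
Indeed, Lemma 1 gives $H(r^j)=0$ successively for all $j>qd$, and every $r$ is a retract of such an $r^j$.

The next proof imitates the classical induction for symmetric polynomials. Filtering functors by the ranks in which they vanish is familiar from generic representation theory [Ku].

**Proposition 2.** *The group $K_0\mathcal A_d$ is generated by the tensor products of the $\Lambda_i^m$ of total degree $d$.*

*Proof.* We use induction on $d$. For $d=0$, the Grothendieck group of finitely generated abelian groups is generated by the empty product $\mathbb Z$.

Let $d>0$, and let $T$ be the subgroup generated by the stated products. We show by descending induction on $j\le qd$ that
$$H(r^j)=0\ \Longrightarrow\ [H]\in T.$$
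The case $j=qd$ follows from (3), and the case $j=0$ is the proposition.

Assume the claim for $j\ge1$, put $r=r^j$, and suppose that $H(r^{j-1})=0$. Take $i$, $m$ and $\rho$ from Lemma 1, and set $G=\Lambda_i^m\otimes\widetilde\rho$. Since $\widetilde\rho$ has degree $d-m<d$ and $\Lambda_i^m\otimes-$ is exact, we have $[G]\in T$.

By construction, $G(r)\cong H(r)$ as $S_d(r,r)$-modules. Hence there are morphisms
$$H\longleftarrow\widetilde{H(r)}\longrightarrow G$$
that are isomorphisms at $r$. Their kernels and cokernels vanish at $r$, so their classes lie in $T$. Thus $[H]\equiv[G]\equiv0$ modulo $T$. ∎

Taking ranks gives the following consequence:
$$\operatorname{rk}H(r)\text{ is a polynomial in }r\text{ of degree at most }d. \tag{4}$$

Let $\mathrm{Pol}_q$ be the exact category of finite graded sums $\bigoplus_{d\ge1}H_d$, where each $H_d\in\mathcal A_d$ takes values in *free* abelian groups. It is closed under $\otimes$ and under $\Lambda^k$ for $k\ge1$.

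Recall that an exact sequence $0\to V'\to V\to V''\to0$ of vector bundles gives a filtration of $\Lambda^kV$ by the images of $\Lambda^jV'\otimes\Lambda^{k-j}V$. This filtration is natural, commutes with base change, and has quotients
$$\Lambda^jV'\otimes\Lambda^{k-j}V''\qquad(0\le j\le k). \tag{5}$$
It therefore also applies to exact sequences in $\mathrm{Pol}_q$. So $H\mapsto1+\sum_k[\Lambda^kH]t^k$ is multiplicative on exact sequences, and it makes $K_0\mathrm{Pol}_q$ a pre-λ-ring.

**Corollary 3.** *$K_0\mathrm{Pol}_q$ is a λ-ring.*

*Proof.* We use the following case of the resolution theorem [W2, II.7.6]. Suppose that a full subcategory of an abelian category is closed under subobjects and extensions, and that every object is a quotient of one in the subcategory. Then the inclusion induces an isomorphism on $K_0$.

This applies to the free-valued functors in $\mathcal A_d$. Indeed, generators of $H(r^{qd})$ give a map to $H$ from a finite sum of copies of $S_d(r^{qd},-)$, and its cokernel vanishes by (3). By Proposition 2, the ring $K_0\mathrm{Pol}_q$ is therefore generated by the $[\Lambda_i^m]$ with $m\ge1$.

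Let $\xi=(\xi_{ij})$ be the generic diagonal endomorphism of $r=(h,\dots,h)$. By (1), the coefficients of $H(\xi)$ are orthogonal idempotents with sum $1$. So in a suitable basis of $H(r)$, the matrix $H(\xi)$ is diagonal with monomial entries. It follows that
$$K_0\mathrm{Pol}_q\to\mathbb Z[\xi_{ij}],\qquad [H]\mapsto\operatorname{tr}H(\xi),$$
is a λ-map. It sends $[\Lambda_i^m]$ to the $m$th elementary symmetric polynomial in $\xi_{i1},\dots,\xi_{ih}$. For $1\le m\le h$ these polynomials are algebraically independent, so any nonzero element has nonzero image for large $h$. Thus $K_0\mathrm{Pol}_q$ embeds in a product of λ-rings. ∎

## 4. Diagrams of vector bundles

A functor $H\in\mathrm{Pol}_q$ can be evaluated on a $q$-tuple of vector bundles. Choose local frames of ranks $r$, and glue the sheaves $H(r)\otimes\mathcal O$ by applying $H$ to the transition matrices. On morphisms, apply $H$ to their local matrices. By (1), this defines a functor that commutes with pull-back. The construction is exact in $H$ and respects $\otimes$ and $\Lambda^k$.

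A *diagram* of a given shape is a family of vector bundles, each on $X$ or on $Y$, together with arrows satisfying prescribed equalities between composites (identities included). An arrow from $V$ on $Y$ to $W$ on $X$ means a map $f^*V\to W$. There are no arrows in the opposite direction. Morphisms and exact sequences of diagrams are defined vertexwise. Functors preserve equalities between composites, so $H$ acts vertexwise on $q$-tuples of diagrams of the same shape.

Let $\mathcal D$ be a full additive, extension-closed subcategory of the diagrams of some shape. Suppose it has a class of weak equivalences containing the isomorphisms. Call $\mathcal D$ *admissible* if, for all $q$, every $H\in\mathrm{Pol}_q$ maps $\mathcal D^q$ to $\mathcal D$ and takes tuples of weak equivalences to weak equivalences.

**Proposition 4.** *If $\mathcal D$ is admissible, then $K_0\mathcal D$ is a λ-ring with $[V][W]=[V\otimes W]$ and $\lambda^k[V]=[\Lambda^kV]$.*

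*Proof.* The tensor product is biexact and preserves weak equivalences, so it defines a ring structure. The series $1+\sum_k[\Lambda^kV]t^k$ is invariant under weak equivalences. It is multiplicative on exact sequences by (5), since the steps of that filtration lie in $\mathcal D$ by closure under extensions. So $K_0\mathcal D$ is a pre-λ-ring.

Any two elements can be written as $[V_1]-[V_2]$ and $[V_3]-[V_4]$. Both lie in the image of the λ-map
$$K_0\mathrm{Pol}_4\to K_0\mathcal D,\qquad[H]\mapsto[H(V_1,V_2,V_3,V_4)].$$
They therefore satisfy the λ-ring identities, by Corollary 3. ∎

### Grayson's categories as categories of diagrams

We use the Dold–Kan correspondence [W1, §8.4; Lu, 1.2.3.7]. In an idempotent complete additive category, possibly unbounded complexes in degrees $\ge0$ are equivalent to simplicial objects, by the functors
$$(\Gamma C)_m=\bigoplus_{[m]\twoheadrightarrow[k]}C_k,\qquad(\nu V)_m=\bigcap_{i\ge1}\ker\partial_i\quad\text{with differential }\partial_0 .$$
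For modules over a ring, chain homotopic maps correspond to simplicially homotopic maps. We apply the words *acyclic*, *quasi-isomorphism* and *length* (the top nonzero degree) to simplicial bundles through $\nu$.

The differential of $C$ enters only into the faces $\partial_0$ of $\Gamma C$. Conversely, the faces $\partial_0$ of $V$ enter only into the differential of $\nu V$. The natural isomorphisms $C\to\nu\Gamma C$ (inclusion of a summand) and $\Gamma\nu V\to V$ (built from degeneracies) involve neither. Hence *a binary complex is the same as a pair of simplicial objects that differ only in $\partial_0$*.

Apply $\Gamma$ in every direction. Since $\Gamma$ and $\nu$ are exact and commute with $f^*$, this identifies $\mathcal E_n(Z)$, $\mathcal C_n(Z)$ and $\mathcal R_n$ with full subcategories of categories of diagrams. From now on, $\otimes$ and $\Lambda^k$ on these categories mean the vertexwise operations.

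The following lemma is classical [DP]. We include a proof.

**Lemma 5.** *Let $H\in\mathrm{Pol}_q$ have degree at most $d$, and apply it to simplicial vector bundles.*

1. *It takes tuples of length at most $\ell$ to objects of length at most $d\ell$.*
2. *It takes tuples of quasi-isomorphisms to quasi-isomorphisms.*

*In particular, $H$ takes acyclic tuples to acyclic objects, and $V\otimes W$ is acyclic whenever $W$ is.*

*Proof.* At each point of the scheme,
$$\operatorname{rk}V_m=\sum_k\binom mk\operatorname{rk}(\nu V)_k .$$
Such binomial expansions are unique. So $V$ has length at most $\ell$ if and only if, at every point, $\operatorname{rk}V_m$ is a polynomial in $m$ of degree at most $\ell$. Part 1 now follows from (4).

Part 2 can be checked on stalks. A quasi-isomorphism between complexes of projective modules in degrees $\ge0$ is a chain homotopy equivalence, so it corresponds to a simplicial homotopy equivalence. Simplicial homotopies are families of maps subject only to equalities between composites. Hence every functor preserves them.

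For the last assertions, apply part 2 to $H$ and the maps $0\to V_i$, and to $\otimes$ and the pair $(\mathrm{id}_V,\ 0\to W)$. ∎

**Corollary 6.** *The categories $\mathcal E_n(Z)$, $\mathcal C_n(Z)$ and $\mathcal R_n$ are admissible.*

*Proof.* A *line* in direction $i$ is obtained by fixing all other indices and, if the direction is binary, choosing top or bottom. Our categories are defined by the following conditions:

* (i) the lines have uniformly bounded length;
* (ii) the lines in directions $1,\dots,n$ are exact as complexes of sheaves;
* (iii) for $\mathcal R_n$, the maps $u$ and $u'$ are quasi-isomorphisms on each line in direction $0$.

To see this, suppose inductively that $\mathcal E_j(Z)$ is described by (i) and (ii). Then it is closed under kernels of termwise surjections. So a bounded complex in $\mathcal E_j(Z)$ that is exact as a complex of sheaves has its cycles in $\mathcal E_j(Z)$, and is therefore acyclic. This describes $\mathcal E_{j+1}(Z)$. Applied to cones, it also shows that quasi-isomorphisms are detected on lines.

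The conditions mean the same before and after applying $\Gamma$. Indeed, each simplicial line normalises to a finite direct sum of lines of the multicomplex, and every line occurs in some such sum.

The conditions are closed under extensions, by the long exact homology sequence. By Lemma 5, polynomial functors preserve both the conditions and the weak equivalences. ∎

## 5. Proof of the theorem

**(a)** Let $\mathcal D$ be $\mathcal E_n(Z)$ or $\mathcal R_n$. By Proposition 4 and Corollary 6, $R=K_0\mathcal D$ is a λ-ring. On diagrams, $e_i$ merely replaces some vertices and arrows by copies of others. So it commutes with $\otimes$ and $\Lambda^k$, and it induces a λ-map $R\to R$. Hence
$$J=\bigcap_i\ker e_i$$
is a λ-subring of $R$.

The projector $\pi=\prod_i(1-e_i)$ has image $J$ and kernel $D=\sum_ie_iR$. Thus $J$ maps isomorphically onto $R/D$, which is $K_n(Z)$ or $K_n[F]$. We give $R/D$ the λ-ring structure of $J$.

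**(b)** Number the directions of $\mathcal E_{n+1}(X)$ as $0,\dots,n$. The functors $f^*$ and $N\mapsto(0,0,N,0,0)$ commute with $\otimes$, with $\Lambda^k$ and with every $e_i$. They therefore induce λ-maps between the subrings $J$. These maps are $f^*$ and $\alpha$.

For $\beta$, let $\iota\colon K_0\mathcal E_n(Y)\to K_0\mathcal C_n(Y)$ place an object in degree $0$. The resulting diagram is constant in direction $0$, so $\iota$ is a λ-map. It is surjective: every complex is filtered with quotients concentrated in single degrees, and the acyclic complexes $E\xrightarrow{1}E$ show that shifting such a quotient changes the sign of its class.

The Euler characteristic $\chi$ vanishes on cones of quasi-isomorphisms, so it is defined on $K_0\mathcal C_n(Y)$. Since $\chi\iota=\mathrm{id}$, we have $\chi=\iota^{-1}$, which is a λ-map. Consequently
$$\tau\colon K_0\mathcal R_n\to K_0\mathcal E_n(Y),\qquad[M,M',N,u,u']\mapsto\chi(M),$$
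is a λ-map. It commutes with $e_1,\dots,e_n$, so it maps $J$ to $J$. By definition, $\beta$ is induced by $\tau-\tau e_0$, and this equals $\tau$ on $J$. So $\beta$ is a λ-map.

**(c)** Let $n\ge1$. We claim that
$$xy=e_1(x)\,y\qquad\text{for all }x,y\in R. \tag{6}$$
We filter one factor by degree, as in [HKT, Proposition 5.11].

Let $V,W\in\mathcal D$. Viewing $V$ in terms of multicomplexes, let $V^{\le j}$ be its part in degrees $\le j$ in direction $1$. Put $\operatorname{gr}_jV=V^{\le j}/V^{\le j-1}$. These objects still satisfy (i) and (iii). By Lemma 5, so do their tensor products with $W$. Those products also satisfy (ii), because $W$ does. Thus they lie in $\mathcal D$, and
$$[V][W]=\sum_j[\operatorname{gr}_jV\otimes W].$$
Both differentials of $\operatorname{gr}_jV$ in direction $1$ are zero, so $\operatorname{gr}_jV=\operatorname{gr}_j(e_1V)$. This proves (6).

Since $e_1$ vanishes on $J$, all products in $J$ are zero. The sum formula then says that each $\lambda^k$ is additive on $J$.

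Finally, applying (6) to both factors gives $xy=e_1(xy)\in D$ for all $x,y\in R$. So the map $R\to R/D$ given by $x\mapsto\lambda^k(x)$ is additive. It kills $D$, because $\lambda^ke_i=e_i\lambda^k$. Therefore
$$\lambda^k(\pi[V])\equiv\lambda^k[V]=[\Lambda^kV]\pmod D,$$
which is the stated formula. ∎

**Identification of the operations.** Translated back to complexes, our $\otimes$ and $\Lambda^k$ are $\nu(\Gamma(-)\otimes\Gamma(-))$ and $\nu\Lambda^k\Gamma$, iterated over the directions. These are the functors used in [HKT] and [KT]. On $K_0(Z)$ we obtain the usual λ-ring. On $K_n(Z)$ with $n\ge1$, the formula in (c) is the definition of $\lambda^k$ in [HKT]. On $K_n[F]$, transport of structure from $J$ is [KT, Definition 5.3]. So we have proved the theorem of Köck and Turner for exactly their operations.

## References

[DP] A. Dold and D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961), 201–312.

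[FL] W. Fulton and S. Lang, *Riemann–Roch algebra*, Springer, 1985.

[GS] H. Gillet and C. Soulé, *Intersection theory using Adams operations*, Invent. Math. 90 (1987), 243–277.

[G1] D. Grayson, *Algebraic K-theory via binary complexes*, J. Amer. Math. Soc. 25 (2012), 1149–1167.

[G2] D. Grayson, *Relative algebraic K-theory by elementary means*, arXiv:1310.8644.

[HKT] T. Harris, B. Köck and L. Taelman, *Exterior power operations on higher K-groups via binary complexes*, Ann. K-Theory 2 (2017), 409–449.

[KT] B. Köck and J. Turner, *Exterior power operations on relative K-theory*, arXiv:2607.09538.

[KZ] B. Köck and F. Zanchetta, *Comparison of exterior power operations on higher K-theory of schemes*, Math. Z. 309 (2025), article 63.

[Ku] N. Kuhn, *Generic representations of the finite general linear groups and the Steenrod algebra: II*, K-Theory 8 (1994), 395–428.

[L] M. Levine, *Lambda-operations, K-theory and motivic cohomology*, Fields Inst. Commun. 16 (1997), 131–184.

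[Lu] J. Lurie, *Higher Algebra*, 2017.

[T] J. Turner, *Combinatorial relative algebraic K-theory*, arXiv:2506.09905.

[W1] C. Weibel, *An introduction to homological algebra*, Cambridge University Press, 1994.

[W2] C. Weibel, *The K-book*, American Mathematical Society, 2013.
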